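\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Off}{{\mathbb{R}^{2d}_*}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bj}{\bm{j}}
\newcommand{\dgrad}{\overline\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

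\title{Nonlocal-interaction equation on graphs:\\ a short proof of the gradient flow structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito, Patacchini, Schlichting and Slep\v{c}ev characterized the weak solutions of the nonlocal-interaction equation on a graph as curves of maximal slope for an upwind transportation quasi-metric. We give a short, self-contained proof. It needs neither compactness nor geodesics, and it does not construct a flux for a general absolutely continuous curve. Instead, we obtain the equation by adding a potential to the energy and differentiating with respect to its strength. We also show by an example that the characterization is false under the continuity assumption originally placed on the edge weights. Our replacement for that assumption holds for all bounded weights, for all upper semicontinuous weights, and whenever the original argument applies.
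\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $\cP(\Rd)$ denotes the Borel probability measures on $\Rd$, and $\cP_p(\Rd)$ those with finite $p$-th moment. Narrow convergence is convergence against bounded continuous functions.
\item $\Lip(f)$ is the Lipschitz constant of $f$.
\item $W_1(\rho,\sigma)=\sup\{\int f\di(\rho-\sigma):\Lip(f)\le1\}$ for $\rho,\sigma\in\cP_1(\Rd)$. Convergence in $W_1$ implies narrow convergence.
\item $\Off=\{(x,y)\in\Rd\times\Rd:x\ne y\}$.
\item $a_+=\max\{a,0\}$ and $a_-=(-a)_+$.
\item $\dgrad f(x,y)=f(y)-f(x)$ and $K*\rho(x)=\int K(x,y)\di\rho(y)$.
\end{itemize}

\section{Introduction}

We revisit the main theorem of Esposito, Patacchini, Schlichting and Slep\v{c}ev \cite[Theorem~3.9]{EPSS}, which identifies an aggregation dynamics on graphs as a gradient flow. We give a simpler proof and correct one hypothesis.

\subsection{Graph setting}
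On a finite weighted graph, let mass move from a vertex $x$ to a neighbor $y$ whenever the potential $K*\rho$ is lower at $y$. Take the rate of transfer proportional to the drop in potential, to the weight of the edge and to the mass at $x$. If the vertices are described by a measure $\mu$ on $\Rd$ and the weights by a function $\eta$, this rule becomes the \emph{nonlocal nonlocal-interaction equation}
\begin{equation}\label{eq:NL}\tag{NL$^2$IE}
\frac{\di}{\di t}\int\varphi\di\rho_t=\iint\dgrad\varphi\;\bigl(\dgrad K*\rho_t\bigr)_-\,\eta\di(\rho_t\otimes\mu),\qquad\varphi\in C_c^\infty(\Rd).
\end{equation}
In this form $\mu$ need not be atomic. The equation dissipates the energy $\cE(\rho)=\frac12\iint K\di(\rho\otimes\rho)$ at a rate $\cD(\rho)$. The theorem of \cite{EPSS} states that its solutions are exactly the absolutely continuous curves, for an upwind quasi-metric $\cT$, along which
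\[
\cG_T(\rho):=\cE(\rho_T)-\cE(\rho_0)+\frac12\int_0^T\bigl(\cD(\rho_t)+|\rho_t'|^2\bigr)\di t=0.
\]
Our version is Theorem~\ref{thm:main}. The stability and existence results of \cite{EPSS} are not discussed here.

\subsection{Outline of the proof}
The proof in \cite{EPSS} represents every absolutely continuous curve by a flux whose action equals $|\rho'|^2$. This rests on lower semicontinuity of the action, moment bounds, a compactness theorem and the existence of geodesics. A chain rule is then proved by mollifying in space and time and by two truncations. Finally, the flux is identified from the equality case of a Cauchy--Schwarz inequality. We replace all of this by three observations.

\subsubsection*{Chain rule}
Since $\cE$ is quadratic, $\cE(\rho)-\cE(\sigma)=\int K*\frac{\rho+\sigma}2\di(\rho-\sigma)$. Summing this identity over a partition gives the chain rule along every path of finite action (Proposition~\ref{prop:chain}).

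\subsubsection*{Upper gradient}
Apply the chain rule to almost optimal paths between two nearby points of a curve. Because $\cD$ is upper semicontinuous, this gives $\cG_T\ge0$ without a flux for the curve itself (Proposition~\ref{prop:upper}).

\subsubsection*{Tilting}
The inequality $\cG_T\ge0$ holds for every kernel, in particular for $K(x,y)+\eps\varphi(x)+\eps\varphi(y)$. If it is an equality at $\eps=0$, then the derivative in $\eps$ vanishes there. This is precisely \eqref{eq:NL} tested with $\varphi$ (Lemma~\ref{lem:tilt}).

\subsection{The assumption on the weights}
In \cite{EPSS} the only regularity required of $\eta$ is continuity on the edge set $G=\{\eta>0\}$. \emph{Under that assumption the theorem is false}: Proposition~\ref{prop:example} exhibits a curve with $\cG_T=0$ that does not solve the equation. The gap is in the proof of \cite[Proposition~2.17]{EPSS}. It uses functions with compact support in $G$ that equal one on
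\[
\{(x,y)\in G:\ |x-y|\ge\eps,\ |x|,|y|\le1/\eps\}.
\]
These exist for all $\eps>0$ only if $G$ is closed in $\Off$.

We replace continuity on $G$ by Assumption~\ref{A3} below and keep the other hypotheses. The new assumption holds when $\eta$ is continuous on $G$ and $G$ is closed in $\Off$, so nothing covered by the original argument is lost. It also holds for finite graphs with given weights and for geometric graphs over any base measure (Remark~\ref{rem:range}). Without \ref{A3} the theorem remains true with the action in place of $|\rho'|^2$ (Corollary~\ref{cor:flux}).

\subsection{Relation to earlier work}
The equation, the quasi-metric and the functional $\cG_T$ are taken from \cite{EPSS}, which builds on \cite{AGS,DNS,Erbar}. The closest later work is that of Heinze, Pietschmann and Schmidtchen \cite[Theorem~3.26]{HPS}. They extend the theorem to systems with nonlinear mobilities, again with a chain rule proved by mollification and truncation. The characterization is also the basis of the graph-to-local limit in \cite{EHS}, and Warren \cite{Warren} proves an analogue for nonlocal diffusions.

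The ideas we use have precedents. Perturbing a function in an upper gradient inequality that is saturated is the comparison of ``horizontal and vertical derivatives'' in metric measure spaces \cite{AGS14,Gigli}; see \cite{GH} for a treatment of the continuity equation in that spirit. Adding a potential to the energy of a gradient system is called tilting in \cite{MMP,PS}. The midpoint identity is familiar from energy-dissipating schemes \cite{BCH}. The two alternatives in \ref{A3} are a local form of the bound on jump rates in \cite{PRST} and a one-sided form of the continuity assumption in \cite{Erbar,Warren}. That bounded rates force a strong topology was observed in \cite{SW}. The proof below uses no result from these works.

\section{Nonlocal continuity equation and quasi-metric}

\subsection{Weight function}
We fix a locally finite Borel measure $\mu\ge0$ on $\Rd$ and a symmetric Borel function $\eta\colon\Off\to[0,\infty)$, extended by zero to the diagonal. We write
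\[
G=\{\eta>0\},\qquad \lambda(x)=\int\eta(x,y)\di\mu(y)\in[0,\infty]
\]
for the edge set and the jump rate. The first two of the following assumptions are those of \cite{EPSS}. Assumption \ref{A1} is in force throughout; the other two enter only through Lemma~\ref{lem:usc}.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\displaystyle\sup_x\int\bigl(|x-y|^2\vee|x-y|^4\bigr)\eta(x,y)\di\mu(y)\le C_\eta<\infty$.
\item\label{A2} $\displaystyle\lim_{\delta\to0}\sup_x\int_{|x-y|<\delta}|x-y|^2\eta(x,y)\di\mu(y)=0$.
\item\label{A3} At each $x\in\Rd$, at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\lambda$ is bounded in a neighborhood of $x$;
\item for every non-negative $\psi\in C_c(\Off)$, the function $x'\mapsto\int\psi(x',y)\eta(x',y)\di\mu(y)$ is upper semicontinuous at $x$.
\end{enumerate}
\end{enumerate}

\begin{rem}\label{rem:range}
Assumption \ref{A3} holds in each of the following cases.
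\begin{enumerate}[label=(\roman*)]
\item $\eta$ is bounded, or merely locally bounded near the diagonal. Indeed, if $\eta\le M$ on $B_{2r}(x)\times B_{2r}(x)$, then $\lambda\le M\mu(B_{2r}(x))+C_\eta/r^2$ on $B_r(x)$, which is (a).
\item $\eta$ is upper semicontinuous on $\Off$. Then $\psi\eta$ is bounded, upper semicontinuous and compactly supported, and Fatou's lemma gives (b). This covers continuous weights, and weights that are continuous on $G$ with $G$ closed in $\Off$.
\item $\mu$ is the Lebesgue measure and $\eta(x,y)=\vartheta(x-y)$. Then (b) follows by substituting $y=x'-z$ and using dominated convergence.
\end{enumerate}
\end{rem}

For a Lipschitz function $f$ on $\Rd$ we set
\begin{equation}\label{eq:Gamma}
\Gamma f(x):=\int\bigl(f(x)-f(y)\bigr)_+^2\,\eta(x,y)\di\mu(y)\le C_\eta\Lip(f)^2.
\end{equation}

\subsection{Action}
A \emph{flux} is a difference $\bj=\bj^+-\bj^-$ of mutually singular $\sigma$-finite measures on $G$. The next definition is \cite[Definition~2.3]{EPSS}, written in terms of densities.

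\begin{definition}[Action]
Let $\rho\in\cP(\Rd)$. If $\bj^+=a\,(\rho\otimes\mu)$ and $\bj^-=b\,(\mu\otimes\rho)$ on $G$ for Borel functions $a,b\ge0$, then
\[
\cA(\rho,\bj):=\frac12\iint a^2\eta\di(\rho\otimes\mu)+\frac12\iint b^2\eta\di(\mu\otimes\rho).
\]
Otherwise $\cA(\rho,\bj):=\infty$.
\end{definition}

We write $\langle f,\bj\rangle:=-\frac12\iint_G\dgrad f\,\eta\di\bj$ for the nonlocal divergence of $\bj$ tested with $f$.

\begin{lemma}\label{lem:CS}
If $\cA(\rho,\bj)<\infty$ and $f$ is Lipschitz, then
\begin{equation}\label{eq:CS}
\frac12\iint_G|x-y|\,\eta\di|\bj|\le\sqrt{C_\eta\,\cA(\rho,\bj)},\qquad
\langle f,\bj\rangle\le\Bigl(\int\Gamma f\di\rho\Bigr)^{1/2}\sqrt{\cA(\rho,\bj)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u(x,y)=\frac12\bigl(a(x,y)+b(y,x)\bigr)\ge0$ and exchange $x$ and $y$ in the integrals against $\mu\otimes\rho$. This gives $\iint u^2\eta\di(\rho\otimes\mu)\le\cA(\rho,\bj)$ and
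\begin{equation}\label{eq:u}
\frac12\iint_G|x-y|\eta\di|\bj|=\iint|x-y|\,u\,\eta\di(\rho\otimes\mu),\qquad
\langle f,\bj\rangle=\iint\bigl(f(x)-f(y)\bigr)u\,\eta\di(\rho\otimes\mu).
\end{equation}
Bound $f(x)-f(y)$ by its positive part and apply the Cauchy--Schwarz inequality to both integrals.
\end{proof}

\subsection{Nonlocal continuity equation}

\begin{definition}[Continuity equation]
Let $(\rho_t)_{t\in[0,T]}$ be a narrowly continuous curve in $\cP(\Rd)$ and $(\bj_t)_{t\in[0,T]}$ a Borel family of fluxes. We write $(\rho,\bj)\in\CE_T$ if
\begin{equation}\label{eq:CE}
\int_0^T\!\!\int\partial_t\varphi_t\di\rho_t\di t=\int_0^T\langle\varphi_t,\bj_t\rangle\di t\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\Rd).
\end{equation}
We call $(\rho,\bj)$ a \emph{path} if, in addition, $\rho_0\in\cP_1(\Rd)$ and the \emph{total action} $\int_0^T\cA(\rho_t,\bj_t)\di t$ is finite.
\end{definition}

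By \eqref{eq:CS}, finite total action makes $|x-y|\eta$ integrable against $\di|\bj_t|\di t$. Dominated convergence therefore gives, for $s\le t$,
\begin{equation}\label{eq:DCT}
\int_s^t\langle f^n_\tau,\bj_\tau\rangle\di\tau\to\int_s^t\langle f_\tau,\bj_\tau\rangle\di\tau
\quad\text{if $f^n_\tau\to f_\tau$ pointwise and }\sup_{n,\tau}\Lip(f^n_\tau)<\infty.
\end{equation}

\begin{lemma}[Integrated form]\label{lem:int}
Let $\rho$ be narrowly continuous with $\rho_0\in\cP_1(\Rd)$, and let $\bj$ be a Borel family of fluxes with finite total action. Then $(\rho,\bj)$ is a path if and only if
\begin{equation}\label{eq:int}
\int f\di(\rho_s-\rho_t)=\int_s^t\langle f,\bj_\tau\rangle\di\tau\qquad\text{for all }0\le s\le t\le T
\end{equation}
and all $f\in C_c^\infty(\Rd)$. In that case $\rho$ is a $W_1$-continuous curve in $\cP_1(\Rd)$, and \eqref{eq:int} holds for every Lipschitz $f$.
\end{lemma}

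\begin{proof}
Testing \eqref{eq:CE} with $\zeta(t)f(x)$ gives \eqref{eq:int}. Conversely, take $s=0$ and $f=\partial_t\varphi_t$ in \eqref{eq:int} and integrate in $t$. Since $\int_\tau^T\partial_t\varphi_t\di t=-\varphi_\tau$, Fubini's theorem gives \eqref{eq:CE}.

A bounded Lipschitz function is the pointwise limit of a uniformly bounded, uniformly Lipschitz sequence in $C_c^\infty(\Rd)$. By \eqref{eq:DCT} it satisfies \eqref{eq:int}. For Lipschitz $f\ge0$, apply this to $\min\{f,n\}$ with $s=0$ and let $n\to\infty$. We find that $\int f\di\rho_t<\infty$ and that \eqref{eq:int} holds. The general case follows from $f=f_+-f_-$. Finally, \eqref{eq:int} and \eqref{eq:CS} give $W_1(\rho_s,\rho_t)\le\int_s^t\sqrt{C_\eta\cA(\rho_\tau,\bj_\tau)}\di\tau$.
\end{proof}

\subsection{Upwind quasi-metric}

\begin{definition}[Quasi-metric]
For $\rho,\sigma\in\cP_1(\Rd)$, let $\cT(\rho,\sigma)^2\in[0,\infty]$ be the infimum of the total action over all paths on $[0,1]$ from $\rho$ to $\sigma$.
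\end{definition}

On $\cP_2(\Rd)$ this is \cite[Definition~2.18]{EPSS}.

\begin{lemma}\label{lem:T}
The function $\cT$ satisfies the triangle inequality. Along every path,
\begin{equation}\label{eq:Tpath}
\cT(\rho_s,\rho_t)^2\le(t-s)\int_s^t\cA(\rho_\tau,\bj_\tau)\di\tau\qquad\text{for }s\le t.
\end{equation}
If $\cT(\rho,\sigma)<\infty$ and $f$ is Lipschitz, then
\begin{equation}\label{eq:Tdual}
\int f\di(\rho-\sigma)\le(\sup\Gamma f)^{1/2}\,\cT(\rho,\sigma).
\end{equation}
In particular $W_1\le\sqrt{C_\eta}\,\cT$.
\end{lemma}

\begin{proof}
By \eqref{eq:int}, paths can be restricted, concatenated and linearly rescaled in time. Multiplying the duration by $\theta$ divides the total action by $\theta$, which gives \eqref{eq:Tpath}. Given consecutive paths on $[0,1]$ with total actions at most $p^2$ and $q^2$, where $p,q>0$, run them for times $p/(p+q)$ and $q/(p+q)$. The result has total action at most $(p+q)^2$, which gives the triangle inequality. Inequality \eqref{eq:Tdual} follows from \eqref{eq:int} and \eqref{eq:CS}.
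\end{proof}

A curve $\rho\colon[0,T]\to\cP_2(\Rd)$ is \emph{absolutely continuous}, written $\rho\in\AC$, if there is $m\in L^2(0,T)$ with
\[
\cT(\rho_s,\rho_t)\le\int_s^tm(\tau)\di\tau\qquad\text{for all }0\le s\le t\le T.
\]
Its \emph{metric derivative} is $|\rho_t'|:=\lim_{h\downarrow0}\cT(\rho_t,\rho_{t+h})/h$. We include the endpoints, since otherwise $\rho_0$ and $\rho_T$ would be unconstrained. As in \cite{EHS}, the limit is taken forward in time because $\cT$ is not symmetric. Its existence is classical \cite{AGS,RMS}; we include the argument for completeness.

\begin{lemma}
If $\rho\in\AC$, then $|\rho_t'|$ exists and is at most $m(t)$ for almost every $t$.
\end{lemma}

\begin{proof}
For rational $q\in[0,T)$ and $t\ge q$, let $g_q(t)=\cT(\rho_q,\rho_t)$. By the triangle inequality, $t\mapsto\int_q^tm-g_q(t)$ is non-decreasing. Hence $g_q'$ exists and is at most $m$ almost everywhere, and $g_q(t)\le\int_q^tg_q'$. Put $m_0(t)=\sup_{q<t}g_q'(t)_+\le m(t)$. Letting $q\downarrow s$ in $\cT(\rho_s,\rho_t)\le\int_s^qm+g_q(t)$ gives $\cT(\rho_s,\rho_t)\le\int_s^tm_0$. Together with $\cT(\rho_t,\rho_{t+h})\ge g_q(t+h)-g_q(t)$, this shows that $|\rho'|=m_0$ almost everywhere.
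\end{proof}

\section{Variational characterization of the equation}

\subsection{Curves of maximal slope and the main theorem}
We call a kernel $K\colon\Rd\times\Rd\to\R$ \emph{admissible} if it satisfies Assumptions (K1)--(K3) of \cite{EPSS}. That is, $K$ is continuous and symmetric, and for some $L>0$,
\[
|K(z)-K(z')|\le L\bigl(|z-z'|\vee|z-z'|^2\bigr)\qquad\text{for all }z,z'\in\R^{2d}.
\]
Cutting a segment into pieces of length at most one shows that the last condition is equivalent to $\Lip(K)\le L$. Thus, for $\rho,\sigma\in\cP_1(\Rd)$,
\begin{equation}\label{eq:K}
\Lip(K*\rho)\le L,\qquad\|K*\rho-K*\sigma\|_\infty\le L\,W_1(\rho,\sigma).
\end{equation}
The energy, the local slope and the upwind flux at $\rho\in\cP_1(\Rd)$ are
\begin{gather*}
\cE(\rho)=\frac12\iint K\di(\rho\otimes\rho),\qquad\cD(\rho)=\int\Gamma(K*\rho)\di\rho,\\
\bj[\rho]=(\dgrad K*\rho)_-\,(\rho\otimes\mu)-(\dgrad K*\rho)_+\,(\mu\otimes\rho)\quad\text{on }G.
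\end{gather*}
For this flux, \eqref{eq:u} holds with $u(x,y)=\bigl(K*\rho(x)-K*\rho(y)\bigr)_+$, and
\begin{equation}\label{eq:upwind}
\cA(\rho,\bj[\rho])=\langle K*\rho,\bj[\rho]\rangle=\cD(\rho)\le L^2C_\eta.
\end{equation}
Along a $W_1$-continuous curve, $(t,x)\mapsto K*\rho_t(x)$ is continuous, so $\cD(\rho_t)$ and $\bj[\rho_t]$ are Borel in $t$.

\begin{definition}[Weak solution]
A curve $\rho\colon[0,T]\to\cP_2(\Rd)$ is a \emph{weak solution} of \eqref{eq:NL} if $(\rho_t,\bj[\rho_t])_{t\in[0,T]}\in\CE_T$.
\end{definition}

For a $W_1$-continuous curve $\rho$, a function $m\in L^2(0,T)$ and $0\le s\le t\le T$, we write
\[
\cG_{s,t}(\rho,m):=\cE(\rho_t)-\cE(\rho_s)+\frac12\int_s^t\bigl(\cD(\rho_\tau)+m(\tau)^2\bigr)\di\tau.
\]

\begin{definition}[Upper gradient and maximal slope]
The function $\sqrt\cD$ is a \emph{one-sided strong upper gradient} for $\cE$ if, for every $\rho\in\AC$, the map $t\mapsto\cD(\rho_t)$ is Borel and
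\begin{equation}\label{eq:upper}
\cE(\rho_s)-\cE(\rho_t)\le\int_s^t\sqrt{\cD(\rho_\tau)}\,|\rho_\tau'|\di\tau\qquad\text{for all }0\le s\le t\le T.
\end{equation}
A curve $\rho\in\AC$ is a \emph{curve of maximal slope} for $\cE$ with respect to $\sqrt\cD$ if $\cG_{s,t}(\rho,|\rho'|)\le0$ for all $s\le t$; the energy is then non-increasing. The \emph{De Giorgi functional} is $\cG_T(\rho):=\cG_{0,T}(\rho,|\rho'|)$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A3} and let $K$ be admissible. Then $\sqrt\cD$ is a one-sided strong upper gradient for $\cE$, and for a curve $\rho\colon[0,T]\to\cP_2(\Rd)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho$ is a weak solution of \eqref{eq:NL};
\item $\rho\in\AC$ and $\rho$ is a curve of maximal slope for $\cE$ with respect to $\sqrt\cD$;
\item $\rho\in\AC$ and $\cG_T(\rho)=0$.
\end{enumerate}
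\end{theorem}

An external Lipschitz potential $P$ is covered by passing to the kernel $K(x,y)+P(x)+P(y)$.

\subsection{Chain rule, tilting and proof of Theorem~\ref{thm:main}}
By the symmetry of $K$,
\begin{equation}\label{eq:mid}
\cE(\rho)-\cE(\sigma)=\int K*\tfrac{\rho+\sigma}2\di(\rho-\sigma),\qquad\text{and hence}\qquad|\cE(\rho)-\cE(\sigma)|\le L\,W_1(\rho,\sigma).
\end{equation}

\begin{proposition}[Chain rule]\label{prop:chain}
For every path $(\rho,\bj)$ and all $s\le t$,
\begin{equation}\label{eq:chain}
\cE(\rho_s)-\cE(\rho_t)=\int_s^t\langle K*\rho_\tau,\bj_\tau\rangle\di\tau\le\int_s^t\sqrt{\cD(\rho_\tau)\,\cA(\rho_\tau,\bj_\tau)}\di\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_k=s+k(t-s)/n$, and put $f^n_\tau=K*\frac12(\rho_{t_k}+\rho_{t_{k+1}})$ for $\tau\in[t_k,t_{k+1})$. Applying \eqref{eq:mid} and \eqref{eq:int} on each subinterval and summing, we get
\[
\cE(\rho_s)-\cE(\rho_t)=\int_s^t\langle f^n_\tau,\bj_\tau\rangle\di\tau.
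\]
By \eqref{eq:K} and the $W_1$-continuity of $\rho$, the functions $f^n_\tau$ are $L$-Lipschitz and converge to $K*\rho_\tau$. The identity follows from \eqref{eq:DCT} and the inequality from \eqref{eq:CS}.
\end{proof}

\begin{lemma}[Upper semicontinuity of the slope]\label{lem:usc}
Assume \ref{A1}--\ref{A3}. If $\rho,\sigma_n\in\cP_1(\Rd)$ and $\cT(\rho,\sigma_n)\to0$, then $\limsup_n\cD(\sigma_n)\le\cD(\rho)$.
\end{lemma}

\begin{proof}
Let $f=K*\rho$, $f_n=K*\sigma_n$ and $g=\Gamma f$. By Lemma~\ref{lem:T} and \eqref{eq:K}, $\sigma_n\to\rho$ narrowly and $f_n\to f$ uniformly. By \ref{A1} and \ref{A2},
\[
\omega(\delta):=\sup_x\int_{|x-y|\notin[\delta,1/\delta]}|x-y|^2\eta(x,y)\di\mu(y)\to0\qquad\text{as }\delta\to0.
\]
When $|x-y|\ge\delta$, the squares in \eqref{eq:Gamma} for $f_n$ and $f$ differ by at most $4L\|f_n-f\|_\infty|x-y|^2/\delta$. Hence
\[
\|\Gamma f_n-g\|_\infty\le L^2\omega(\delta)+4LC_\eta\|f_n-f\|_\infty/\delta,
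\]
so $\Gamma f_n\to g$ uniformly. It remains to show that $\limsup_n\int g\di\sigma_n\le\int g\di\rho$.

Suppose that (b) holds at $x$. Choose $\chi\in C_c(\Off;[0,1])$ equal to one where $|x'-x|\le1$ and $\delta\le|x'-y|\le1/\delta$, and set $\psi(x',y)=(f(x')-f(y))_+^2\chi(x',y)$. Then $\int\psi(x',y)\eta(x',y)\di\mu(y)$ is within $L^2\omega(\delta)$ of $g(x')$ for $x'\in B_1(x)$. As $\delta$ is arbitrary, $g$ is upper semicontinuous at $x$.

Let $g^*$ be the upper semicontinuous envelope of the bounded function $g$, and let $w=g^*-g\ge0$. Narrow convergence gives $\limsup_n\int g^*\di\sigma_n\le\int g^*\di\rho$, so it suffices to prove
\begin{equation}\label{eq:w}
\liminf_n\int w\di\sigma_n\ge\int w\di\rho.
\end{equation}
By the previous paragraph, $w$ vanishes wherever (b) holds. By \ref{A3}, it thus vanishes outside $\bigcup_MU_M$, where $U_M$ is the interior of $\{\lambda\le M\}$. If $\varphi\in C_c^\infty(U_M)$ and $0\le\varphi\le1$, then $\Gamma\varphi\le M$, and \eqref{eq:Tdual} gives
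\[
\int\varphi\di(\rho-\sigma_n)\le\sqrt M\,\cT(\rho,\sigma_n).
\]
By density in $L^1(\rho+\sigma_n)$, this extends to all Borel functions $0\le\varphi\le1$ that vanish outside $U_M$. Therefore
\[
\int w\di\sigma_n\ge\int_{U_M}w\di\rho-\|w\|_\infty\sqrt M\,\cT(\rho,\sigma_n).
\]
Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{eq:w}.
\end{proof}

\begin{proposition}[Upper gradient]\label{prop:upper}
Assume \ref{A1}--\ref{A3}. For every admissible kernel, $\sqrt\cD$ is a one-sided strong upper gradient for $\cE$.
\end{proposition}

\begin{proof}
Let $\rho\in\AC$. Since $W_1\le\sqrt{C_\eta}\,\cT$, the curve is $W_1$-continuous, so $t\mapsto\cD(\rho_t)$ is Borel. By \eqref{eq:mid}, $t\mapsto\cE(\rho_t)$ is absolutely continuous. Fix $t<T$ at which its derivative and $|\rho_t'|$ both exist.

For small $h>0$, put $\ell_h=\cT(\rho_t,\rho_{t+h})+h^2$ and choose a path $(\sigma^h,\bj^h)$ on $[0,1]$ from $\rho_t$ to $\rho_{t+h}$ with total action at most $\ell_h^2$. By \eqref{eq:chain},
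\[
\cE(\rho_t)-\cE(\rho_{t+h})\le\ell_h\sup_{\tau\in[0,1]}\sqrt{\cD(\sigma^h_\tau)}.
\]
By \eqref{eq:Tpath}, $\cT(\rho_t,\sigma^h_\tau)\le\ell_h$ for all $\tau$. Lemma~\ref{lem:usc} therefore bounds the supremum by $\sqrt{\cD(\rho_t)}+o(1)$ as $h\downarrow0$. Dividing by $h$, we obtain $-\frac{\di}{\di t}\cE(\rho_t)\le\sqrt{\cD(\rho_t)}\,|\rho_t'|$. Integration gives \eqref{eq:upper}.
\end{proof}

\begin{lemma}[Tilting]\label{lem:tilt}
Let $\rho\colon[0,T]\to\cP_2(\Rd)$ be $W_1$-continuous and let $m\in L^2(0,T)$. Suppose that $\cG_{s,t}(\rho,m)\ge0$ for all $s\le t$ and all admissible kernels. If $\cG_{0,T}(\rho,m)=0$ for the kernel $K$, then $\rho$ is a weak solution of \eqref{eq:NL} for $K$.
\end{lemma}

\begin{proof}
For the kernel $K$ we have $0=\cG_{0,s}+\cG_{s,t}+\cG_{t,T}$ with non-negative terms, so $\cG_{s,t}(\rho,m)=0$ for all $s\le t$. Fix $\varphi\in C_c^\infty(\Rd)$ and $\eps\in\R$, and mark with a superscript $\eps$ the objects associated with the admissible kernel
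\[
K^\eps(x,y)=K(x,y)+\eps\varphi(x)+\eps\varphi(y).
\]
For $\sigma\in\cP_1(\Rd)$ we have $\cE^\eps(\sigma)=\cE(\sigma)+\eps\int\varphi\di\sigma$, and $K^\eps*\sigma$ equals $K*\sigma+\eps\varphi$ up to a constant. The elementary inequality $(\alpha+\beta)_+^2\le(\alpha_++\beta)^2$ and \eqref{eq:u} give
\[
\cD^\eps(\sigma)\le\cD(\sigma)+2\eps\langle\varphi,\bj[\sigma]\rangle+\eps^2C_\eta\Lip(\varphi)^2.
\]
Consequently,
\[
0\le\cG^\eps_{s,t}(\rho,m)\le\eps\Bigl(\int\varphi\di(\rho_t-\rho_s)+\int_s^t\langle\varphi,\bj[\rho_\tau]\rangle\di\tau\Bigr)+\frac{\eps^2}2\,T\,C_\eta\Lip(\varphi)^2.
\]
This holds for both signs of $\eps$, so the bracket vanishes. That is \eqref{eq:int} for the flux $\bj[\rho_\tau]$, whose total action is finite by \eqref{eq:upwind}. Lemma~\ref{lem:int} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:upper}. With Young's inequality it gives
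\begin{equation}\label{eq:pos}
\cG_{s,t}(\rho,|\rho'|)\ge0\qquad\text{for all $\rho\in\AC$, all $s\le t$ and all admissible kernels.}
\end{equation}

(i)$\Rightarrow$(ii). By \eqref{eq:upwind}, the pair $(\rho_t,\bj[\rho_t])_t$ is a path. Then \eqref{eq:chain} and \eqref{eq:Tpath} read
\[
\cE(\rho_s)-\cE(\rho_t)=\int_s^t\cD(\rho_\tau)\di\tau,\qquad\cT(\rho_s,\rho_t)^2\le(t-s)\int_s^t\cD(\rho_\tau)\di\tau.
\]
Since $\cD$ is bounded, $\rho\in\AC$, and $|\rho_t'|^2\le\cD(\rho_t)$ for almost every $t$ by Lebesgue's differentiation theorem. Hence $\cG_{s,t}(\rho,|\rho'|)\le0$.

(ii)$\Rightarrow$(iii). This follows from \eqref{eq:pos}.

(iii)$\Rightarrow$(i). By \eqref{eq:pos}, Lemma~\ref{lem:tilt} applies with $m=|\rho'|$.
\end{proof}

\subsection{Discussion of Assumption \ref{A3}}
Assumption \ref{A3} served only to establish \eqref{eq:upper}, which is itself part of the statement of \cite[Theorem~3.9]{EPSS}. Our proof of the equivalence of (i)--(iii) is therefore valid on every graph on which \eqref{eq:upper} holds for all admissible kernels. The following needs no regularity of $\eta$ at all.

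\begin{corollary}\label{cor:flux}
Assume only \ref{A1}, and let $K$ be admissible. A curve $\rho\colon[0,T]\to\cP_2(\Rd)$ is a weak solution of \eqref{eq:NL} if and only if there is $\bj$ such that $(\rho,\bj)$ is a path and
\[
\cE(\rho_T)-\cE(\rho_0)+\frac12\int_0^T\bigl(\cD(\rho_t)+\cA(\rho_t,\bj_t)\bigr)\di t=0.
\]
Moreover, every weak solution belongs to $\AC$ and satisfies $\cG_{s,t}(\rho,|\rho'|)\le0$ for all $s\le t$.
\end{corollary}

\begin{proof}
For a weak solution, take $\bj_t=\bj[\rho_t]$ and argue as in the proof of (i)$\Rightarrow$(ii). Conversely, by \eqref{eq:chain} and Young's inequality, Lemma~\ref{lem:tilt} applies with $m(t)=\sqrt{\cA(\rho_t,\bj_t)}$.
\end{proof}

We finish by showing that continuity of $\eta$ on $G$ cannot take the place of \ref{A3}. In the example, mass reaches points near a vertex at negligible cost and there uses an edge that the vertex itself does not have.

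\begin{proposition}\label{prop:example}
There are a finite measure $\mu$ on $\R$, a weight $\eta$ that is continuous on $G$ and satisfies \ref{A1} and \ref{A2}, an admissible kernel $K$, and a curve $\rho\in\AC$ such that $\cG_{s,t}(\rho,|\rho'|)=0$ for all $s\le t$, but $\rho$ is not a weak solution and \eqref{eq:upper} fails.
\end{proposition}

\begin{proof}
Let $x_n=4^{-n}$ and
\[
\mu=\delta_0+\delta_1+\sum_{n\ge1}2^{-n}\delta_{x_n},\qquad
\eta(x,y)=\begin{cases}|x-y|^{-1}&\text{if }0<|x-y|<1,\\0&\text{otherwise.}\end{cases}
\]
The weight is continuous on $G$. Assumptions \ref{A1} and \ref{A2} hold because $\mu$ is finite and $|x-y|^2\eta\le|x-y|<1$ on $G$. Let $P(x)=\min\{1,2|1-x|\}$ and $K(x,y)=P(x)+P(y)$. Then $\cE(\sigma)=\int P\di\sigma$, and $K*\sigma-P$ is constant. Consider
\[
\rho_t=e^{-2t}\delta_0+(1-e^{-2t})\delta_1,\qquad\text{for which }\cE(\rho_t)=e^{-2t}.
\]
We have $P(0)=P(x_n)=1$ and $P(1)=0$, and the points $0$ and $1$ are not joined by an edge. So $\Gamma P(0)=\Gamma P(1)=0$, whence $\cD(\rho_t)=0$ and $\bj[\rho_t]=0$. As $\rho$ is not constant, it is not a weak solution.

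Next we show that $\rho\in\AC$. Let $x$ and $y$ be atoms of $\mu$ joined by an edge. To lower the mass at $x$ from $\alpha$ to $\beta$ by sending the difference to $y$, let the mass at $x$ be $c_\tau=\bigl((1-\tau)\sqrt\alpha+\tau\sqrt\beta\bigr)^2$ and use the flux $-\dot c_\tau\,\eta(x,y)^{-1}(\delta_{(x,y)}-\delta_{(y,x)})$. This is a path with action $\dot c_\tau^2/\bigl(c_\tau\eta(x,y)\mu(\{y\})\bigr)$. As in \cite[Lemma~2.23]{EPSS}, the transfer thus has $\cT$-cost at most
\[
\frac{2(\sqrt\alpha-\sqrt\beta)}{\sqrt{\eta(x,y)\,\mu(\{y\})}}.
\]
We go from $\rho_s$ to $\rho_t$ in three transfers. First move all the mass at $0$ to $x_n$, then move the amount $e^{-2s}-e^{-2t}$ from $x_n$ to $1$, and finally return the rest to $0$. The respective values of $\eta(x,y)\mu(\{y\})$ are $2^n$, $(1-x_n)^{-1}\ge1$ and $4^n$. Therefore
\[
\cT(\rho_s,\rho_t)\le2\cdot2^{-n/2}+2(e^{-s}-e^{-t})+2\cdot2^{-n}.
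\]
Letting $n\to\infty$, we see that $\rho\in\AC$ and $|\rho_t'|\le2e^{-t}$. Inequality \eqref{eq:upper} fails, because the energy decreases strictly while $\cD(\rho_t)=0$.

It remains to bound $|\rho'|$ from below. Let $\bar\eta$ agree with $\eta$, except that $\bar\eta=1$ where $|x-y|=1$. This weight is upper semicontinuous, so Proposition~\ref{prop:upper} applies to it. Its quasi-metric is at most $\cT$, since every path for $\eta$ is a path for $\bar\eta$ with the same action. Its slope at $\rho_t$ is $\overline{\cD}(\rho_t)=e^{-2t}$. Hence $2e^{-2t}\le e^{-t}|\rho_t'|$ almost everywhere, and so $|\rho_t'|=2e^{-t}$. We conclude that
\[
\cG_{s,t}(\rho,|\rho'|)=e^{-2t}-e^{-2s}+\int_s^t2e^{-2\tau}\di\tau=0.\qedhere
\]
\end{proof}

By \eqref{eq:chain}, this curve admits no flux of finite total action. The representation of absolutely continuous curves in \cite[Proposition~2.25]{EPSS} therefore also requires an additional assumption on the weights.

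\end{document}
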